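\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}

\title{Primitive Factorizations, Star Factorizations,\\ and Central Factorial Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Matsumoto and Novak used characters of the symmetric group to show that the primitive
factorizations of a full cycle, of any given length, are counted by a Catalan number times a
central factorial number. We give a short proof which needs neither characters nor a prior count
of the minimal factorizations. A telescoping product turns the problem into one about the traces
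of powers of Jucys-Murphy elements, and elementary linear algebra then determines the answer.

\medskip
\noindent\textbf{R\'esum\'e.}
Matsumoto et Novak ont montr\'e, \`a l'aide des caract\`eres du groupe sym\'etrique, que le nombre
de factorisations primitives de longueur donn\'ee d'un grand cycle est le produit d'un nombre de
Catalan par un nombre factoriel central. Nous en donnons une preuve courte, fond\'ee sur un
produit t\'elescopique et sur l'alg\`ebre lin\'eaire \'el\'ementaire.
\end{abstract}

\section{Introduction}

Counting the factorizations of a permutation into transpositions often leads to formulas which
are much simpler than their proofs. The classical example goes back to Hurwitz \cite{Hurwitz} and
D\'enes \cite{Denes}: a full cycle in the symmetric group $S(n)$ is a product of $n-1$
transpositions in $n^{n-2}$ ways. We shall be concerned with two variants of this problem, one
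restricting the factors and the other restricting their order.

In a \emph{star factorization}, every factor is one of $(1,n),\dots,(n-1,n)$. The factorization
is \emph{transitive} if each of these occurs at least once. After work of Pak \cite{Pak} and of
Irving and Rattan \cite{IR} on the minimal case, Goulden and Jackson \cite{GJ} counted the
transitive star factorizations of every permutation and every length by solving a join-cut
equation. F\'eray \cite{Feray} rederived their formula from a theorem of Lascoux and Thibon.

A factorization $(s_1,t_1)\cdots(s_k,t_k)$, written with $s_i<t_i$, is \emph{primitive}, or
\emph{monotone}, if $t_1\leq\dots\leq t_k$. Let $a_k$ be the number of primitive factorizations of
$(12\dots n)$ with $k$ factors. Gewurz and Merola \cite{GM} found that $a_{n-1}$ is the Catalan
number $\Cat_{n-1}=\frac{(2n-2)!}{n!\,(n-1)!}$. Matsumoto and Novak \cite[Theorem 2]{MN} extended
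this to all lengths:
\begin{equation}\label{main}
  a_{n-1+2g}=\Cat_{n-1}\cdot T(n-1+g,n-1)\qquad(g\geq0),
\end{equation}
where the \emph{central factorial numbers} $T$ are defined by
\begin{equation}\label{T}
  \sum_{g\geq0}T(d+g,d)\,u^g=\prod_{j=1}^{d}\frac{1}{1-j^2u}.
\end{equation}
Formula \eqref{main} is the theorem whose proof occupies the body of \cite{MN}, and it is the
theorem we prove here.

The argument in \cite{MN} has four substantial inputs: the centrality of symmetric functions of
Jucys-Murphy elements, their evaluation in irreducible representations by means of contents, the
values of the irreducible characters on a full cycle, and the enumeration of minimal primitive
factorizations. An equivalent formula for a unitary matrix integral had been obtained by Collins
\cite{Collins}, also with characters. Procesi's account of it \cite{Procesi} replaces the last
input by the hook formula, a residue and a binomial sum. There is also a route through star
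factorizations. Campion Loth and Rattan \cite{CR} proved bijectively that the transitive star
factorizations of any permutation are equinumerous with its factorizations into a full cycle
followed by a primitive product. Their result reduces \eqref{main} to a case of the
Goulden-Jackson formula.

Our proof assumes none of these results. We first pass to star factorizations of the identity
(Theorem \ref{thm:star} below). This is the identity case of the correspondence in \cite{CR}, and
in this case a single telescoping product suffices. Next we write the number of such
factorizations in terms of traces, and prove two familiar facts about the eigenvalues involved
(Theorem \ref{thm:spectrum} below). Finally we show that these two facts force \eqref{main}
(Theorem \ref{thm:main} below), because each star transposition has to be used at least twice.
The point which appears to be new is that so little spectral information is enough. Only one
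eigenvalue multiplicity is needed, and it is equal to $1$.

Throughout, permutations are multiplied from right to left. The case $n=1$ is trivial, so we fix
$n\geq2$.

\section{Primitive Factorizations and Star Factorizations}

Put $\tau_i=(i,n)$. For a word $w=i_1\dots i_m$ in the letters $1,\dots,n-1$, put
$\tau(w)=\tau_{i_1}\cdots\tau_{i_m}$. Let $b_m$ be the number of words of length $m$ which use
every letter and satisfy $\tau(w)=\id$. These are the transitive star factorizations of the
identity.

Call a word \emph{standard} if it uses every letter and the first occurrences come in the order
$1,2,\dots,n-1$. Standard words are the restricted growth words which classically encode set
partitions. Cutting at the first occurrences writes a standard word uniquely as
\begin{equation}\label{word}
  w=\mathbf{1}\;w_2\;\mathbf{2}\;w_3\;\cdots\;\mathbf{(n-1)}\;w_n,
\end{equation}
where $w_t$ is an arbitrary, possibly empty, word in the letters $1,\dots,t-1$.

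The same data describe a primitive product. Replace each letter $s$ of $w_t$ by the transposition
$(s,t)$, call the resulting product $P_t$, and form $P_2P_3\cdots P_n$. This is a bijection from
standard words of length $k+n-1$ to primitive sequences of $k$ transpositions in $S(n)$.

To compare the two products, let $c_t$ be the cycle $(t,t+1,\dots,n)$, so that $c_1=(12\dots n)$,
$c_n=\id$, and $c_t^{-1}c_{t+1}=\tau_t$. Since $c_t$ sends $n$ to $t$ and fixes each $s<t$, we have
$(s,t)=c_t\tau_sc_t^{-1}$. Hence $P_t=c_t\,\tau(w_t)\,c_t^{-1}$, and the product telescopes:
\begin{equation}\label{telescope}
  c_1^{-1}P_2P_3\cdots P_n
  =(c_1^{-1}c_2)\,\tau(w_2)\,(c_2^{-1}c_3)\,\tau(w_3)\cdots(c_{n-1}^{-1}c_n)\,\tau(w_n)
  =\tau(w).
\end{equation}
Thus $P_2\cdots P_n=(12\dots n)$ if and only if $\tau(w)=\id$.

Every word which uses all the letters comes from a unique standard word by a unique permutation
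of the $n-1$ letters. Permuting the letters conjugates $\tau(w)$, so it preserves the condition
$\tau(w)=\id$. We arrive at the following case of the theorem of Campion Loth and Rattan.

\begin{thm}\label{thm:star}
  For every $k\geq0$, we have $b_{k+n-1}=(n-1)!\,a_k$.
\end{thm}

For example, when $n=3$ the factorizations
\[
  (123)=(12)(23)=(23)(13)=(13)(23)(13)(23)
\]
correspond to the words $\mathbf{1}1\mathbf{2}2$, $\mathbf{12}21$ and $\mathbf{12}1212$.

\section{Star Factorizations and Jucys-Murphy Elements}

The \emph{Jucys-Murphy elements} are $J_1=0$ and $J_r=(1,r)+\dots+(r-1,r)$ for $2\leq r\leq n$.
We regard them all as $n!\times n!$ matrices, acting on $\C[S(n)]$ by left multiplication. A
permutation other than the identity fixes no basis vector, so the trace of any element of
$\C[S(n)]$ is $n!$ times its coefficient of $\id$.

If $A$ is a set of $r-1$ letters, then $\sum_{i\in A}\tau_i$ is conjugate to $J_r$ by a permutation.
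The number of words of length $m$ over $A$ with $\tau(w)=\id$ is therefore $\Tr(J_r^m)/n!$, an
interpretation of these traces used by Biane \cite{Biane} and Okounkov \cite{Okounkov}.
Inclusion-exclusion over $A$ gives
\begin{equation}\label{traces}
  b_m=\frac{1}{n!}\sum_{r=1}^{n}(-1)^{n-r}\binom{n-1}{r-1}\Tr(J_r^m).
\end{equation}

What we need to know about the eigenvalues is a small part of a theorem of Jucys \cite{Jucys}; see
also Chapuy and F\'eray \cite{CF}. We prove it directly, using for (i) a computation of Okounkov
and Vershik \cite{OV}.

\begin{thm}\label{thm:spectrum}
  \textup{(i)} Every eigenvalue of $J_r$ is an integer of absolute value at most $r-1$.

  \noindent\textup{(ii)} The number $n-1$ is an eigenvalue of $J_n$ of multiplicity one.
\end{thm}

We prove (i) by induction on $r$, the case $r=1$ being clear. Let $\beta$ be an eigenvalue of $J_r$.
Since $J_r$ commutes with $S(r-1)$, it commutes with $J_{r-1}$, so there is a vector $v\neq0$ with
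$J_rv=\beta v$ and $J_{r-1}v=\alpha v$ for some $\alpha$. For $\sigma=(r-1,r)$ we have
$\sigma J_{r-1}\sigma=J_r-\sigma$, that is, $J_{r-1}\sigma=\sigma J_r-1$. The vector
$u=(\beta-\alpha)\sigma v-v$ therefore satisfies
\[
  J_{r-1}u=(\beta-\alpha)(\beta\sigma v-v)-\alpha v=\beta u.
\]
If $u\neq0$, then $\beta$ is an eigenvalue of $J_{r-1}$. If $u=0$, then $\sigma^2=\id$ gives
$\beta=\alpha\pm1$. In both cases the induction hypothesis yields (i).

For (ii), note that $J_n$ is the adjacency matrix of the Cayley graph of $S(n)$ with generators
$\tau_1,\dots,\tau_{n-1}$. This graph is connected and $(n-1)$-regular, so the constant vector has
eigenvalue $n-1$. Any real eigenvector for $n-1$ equals at each vertex the average of its
neighbouring values. Its maximum therefore spreads to all vertices, and it is constant. As the
matrix is real and symmetric, (ii) follows.

\section{The Count for a Full Cycle}

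The trace of $J_r^m$ is the sum of the $m$th powers of the eigenvalues of $J_r$. By \eqref{traces}
and Theorem \ref{thm:spectrum}, there are constants $\gamma_j$ such that, with $0^0=1$,
\begin{equation}\label{powers}
  b_m=\sum_{|j|<n}\gamma_j\,j^m\quad(m\geq0),
  \qquad\text{and}\qquad \gamma_{n-1}=\frac{1}{n!}.
\end{equation}
The second equation holds because the eigenvalue $n-1$ occurs only in the term $r=n$ of
\eqref{traces}, and occurs there once.

On the other hand, if the letter $i$ appears exactly once in $w$, then exactly one factor of
$\tau(w)$ moves $i$, and so $\tau(w)$ moves $i$. A word counted by $b_m$ must thus contain each of the
$n-1$ letters at least twice:
\begin{equation}\label{vanish}
  b_m=0\qquad\text{for } m<2n-2.
\end{equation}

A comparison of degrees, of the kind used in \cite{Collins,MN}, now finishes the proof. By
\eqref{powers},
\begin{equation}\label{rational}
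  \sum_{m\geq0}b_mz^m=\sum_{|j|<n}\frac{\gamma_j}{1-jz}
  =\frac{Q(z)}{\prod_{j=1}^{n-1}(1-j^2z^2)}
\end{equation}
for a polynomial $Q$ of degree at most $2n-2$. By \eqref{vanish}, $Q$ is divisible by $z^{2n-2}$.
Hence $Q(z)=\kappa z^{2n-2}$ for a constant $\kappa$. Setting $z=1/x$ in \eqref{rational} and dividing
by $x$, we get
\[
  \sum_{|j|<n}\frac{\gamma_j}{x-j}=\frac{\kappa}{\prod_{|j|<n}(x-j)}.
\]
The residues of the two sides at $x=n-1$ are $1/n!$ and $\kappa/(2n-2)!$, so
\[
  \kappa=\frac{(2n-2)!}{n!}=(n-1)!\,\Cat_{n-1}.
\]
It remains to divide \eqref{rational} by $(n-1)!\,z^{n-1}$, apply Theorem \ref{thm:star}, and read off
coefficients using \eqref{T}. This establishes the theorem of Matsumoto and Novak.

\begin{thm}\label{thm:main}
  The primitive factorizations of $(12\dots n)$, counted by length, have the generating function
  \[
    \sum_{k\geq0}a_kz^k=\frac{\Cat_{n-1}\,z^{n-1}}{\prod_{j=1}^{n-1}(1-j^2z^2)}.
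  \]
  In particular, for each $g\geq0$, exactly $\Cat_{n-1}\cdot T(n-1+g,n-1)$ of them have $n-1+2g$
  factors.
\end{thm}

The count of Gewurz and Merola, which was an input in \cite{MN}, comes out here as the case $g=0$.

As an illustration, take $n=3$. The Cayley graph is a hexagon, so $J_3$ has eigenvalues
$2,1,1,-1,-1,-2$, while $J_2$ has eigenvalues $1$ and $-1$, three times each. Then \eqref{traces}
reads
\[
  6\,b_m=2^m-4\cdot1^m+6\cdot0^m-4(-1)^m+(-2)^m.
\]
Thus $b_4=4$ and $b_6=20$, which gives $a_2=2=\Cat_2$ and $a_4=10=\Cat_2\cdot(1^2+2^2)$.

\section{Primitive Factorizations and Unitary Integrals}

We record two consequences, neither of which was used above. Matsumoto and Novak
\cite[Theorem 3]{MN} (see \cite{MN2} for the proof) showed that, for $N\geq n$ and Haar
probability measure $dU$ on the unitary group $\U(N)$,
\[
  \int_{\U(N)}u_{11}\overline{u}_{12}\,u_{22}\overline{u}_{23}\cdots u_{nn}\overline{u}_{n1}\,dU
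  =\frac{(-1)^{n-1}}{N^{2n-1}}\sum_{g\geq0}\frac{a_{n-1+2g}}{N^{2g}}.
\]
Theorem \ref{thm:main} sums this series, and we recover the value of the integral found by Collins
\cite{Collins}:
\[
  \frac{(-1)^{n-1}\Cat_{n-1}}{N(N^2-1^2)\cdots(N^2-(n-1)^2)}.
\]

The coefficients of the series also have a hyperbolic form, which follows directly from
\eqref{powers} and \eqref{vanish}. Put $q=e^z$. By \eqref{powers}, the function
$q^{n-1}\sum_m b_mz^m/m!$ is a polynomial in $q$ of degree $2n-2$ with leading coefficient $1/n!$.
By \eqref{vanish}, it vanishes to order at least $2n-2$ at $q=1$. It is therefore $(q-1)^{2n-2}/n!$,
and so
\[
  \sum_{m\geq0}b_m\frac{z^m}{m!}=\frac{\big(2\sinh(z/2)\big)^{2n-2}}{n!}.
\]
This is the Goulden-Jackson formula \cite{GJ} for the identity permutation. Theorem \ref{thm:star}
converts it into the last formula of \cite{MN},
\[
  a_{n-1+2g}=\Cat_{n-1}\binom{2n-2+2g}{2n-2}\left[\frac{z^{2g}}{(2g)!}\right]
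  \left(\frac{\sinh(z/2)}{z/2}\right)^{2n-2}.
\]

\end{document}
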